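\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ds}{\mathbf{ds}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WR}{\mathrm{WReach}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Kernels for \textsc{$r$-Dominating Set} in sparse graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drange et al.\ showed that \textsc{$r$-Dominating Set} has a linear kernel on every graph class of bounded expansion, and that \textsc{Dominating Set} has an almost linear kernel on every nowhere dense class. We give a short proof of both results. It also covers arbitrary $r$ on nowhere dense classes, a case settled later by Eickmeyer et al.

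The main observation is that a sparse graph splits into linearly many parts, each of which an optimum solution dominates using only a few of its vertices. The parts can therefore be reduced independently; for bounded expansion, the textbook sunflower rule suffices. From the theory of sparse graphs we import only the standard bounds on weak coloring numbers and their approximation. The proof does not use projection closures, scattered sets or uniform quasi-wideness.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Domination and kernelization.}
A set $D$ of vertices of a graph $G$ \emph{$r$-dominates} the vertices at distance at most $r$ from it. For $A\subseteq V(G)$, let $\ds_r(G,A)$ be the least size of a set that $r$-dominates all of $A$. We write $\ds_r(G)=\ds_r(G,V(G))$ and $\ds(G)=\ds_1(G)$. The \textsc{$r$-Dominating Set} problem asks whether $\ds_r(G)\leq k$, and \textsc{Dominating Set} is the case $r=1$. A \emph{kernel} is a polynomial-time algorithm that replaces $(G,k)$ by an equivalent instance whose size is bounded in terms of $k$. Linear kernels for \textsc{Dominating Set} were found first for planar graphs~\cite{AFN}, and then for a succession of larger classes, up to those excluding a topological minor~\cite{Meta,FLST}.

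\paragraph*{Sparsity.}
Drange et al.~\cite{Drange} moved this line of work to the classes of bounded expansion and the nowhere dense classes of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Sparsity}. Their proof alternates an approximation algorithm with a closure operation until a large scattered set appears. It then finds a vertex in that set whose domination need not be checked. The nowhere dense case takes a separate and longer argument, which works for $r=1$ only.

Eickmeyer et al.~\cite{Eickmeyer} handled all radii on nowhere dense classes, and their argument is the simplest earlier one that we know. It drops the alternation, but relies on three substantial tools: the closure lemma for projections, a bound on the number of projection profiles, and uniform quasi-wideness with polynomial margins. The framework of Einarson and Reidl~\cite{ER} for bounded expansion classes is built on versions of the same three tools.

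\paragraph*{Kernelization results.}
We reprove all the kernelization theorems of~\cite{Drange} without these tools. Throughout, $k$ is a positive integer, and hidden constants may depend on the class, on $r$ and on $\eps$.

\begin{theorem}\label{thm:be}
Fix a class $\Gc$ of bounded expansion and an integer $r\geq 1$. Given $G\in\Gc$ and $k$, one can in polynomial time either correctly report that $\ds_r(G)>k$, or compute sets $Z\subseteq W\subseteq V(G)$ with $|W|=\Oh(k)$ and $\ds_r(G[W],Z)=\ds_r(G)$. If $r=1$, then in addition $\ds(G[W])=\ds(G)$.
\end{theorem}

\begin{theorem}\label{thm:nd}
Fix a nowhere dense class $\Gc$, an integer $r\geq 1$ and a real $\eps>0$. Then the conclusion of Theorem~\ref{thm:be} holds with $|W|=\Oh(k^{1+\eps})$.
\end{theorem}

A gadget removes the annotation $Z$, at a small cost in the densities $\nabla_i$ of shallow minors.

\begin{theorem}\label{thm:gadget}
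In Theorem~\ref{thm:be}, the pair $(W,Z)$ can be replaced by a graph $G'$ on $\Oh(k)$ vertices such that $\ds_r(G')=\ds_r(G)+1$ and $\nabla_i(G')\leq\max(\nabla_i(G)+1,2)$ for all $i\geq 0$.
\end{theorem}

These statements contain Theorems 1.1, 1.2, 1.4 and 1.5 of the full version of~\cite{Drange}, as well as the kernel of~\cite{Eickmeyer}. We do not revisit the lower bounds of~\cite{Drange}.

\paragraph*{Our techniques.}
As in~\cite{Drange}, we first reduce the \emph{dominatees}, the vertices that must be dominated, and then the \emph{dominators}, the vertices that may be used. The first step is the hard one, and it is there that our proof differs.

Call $T\subseteq A$ a \emph{test set} for budget $q$ if any $q$ vertices that $r$-dominate $T$ also $r$-dominate $A$. Small test sets are easy to find, but their size cannot be linear in $q$ in general~\cite{Eiben}. Using one with $q=k$ therefore gives no linear kernel. We use many of them, each with constant $q$.

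To do so, take an approximate solution $X$. A weak coloring order splits the graph into $\Oh(k)$ parts, each separated from $X$, as far as short walks are concerned, by at most $c=\Oh(1)$ vertices. An exchange argument shows that whatever an optimum solution dominates in one part is already dominated by $2c$ of its vertices (Lemma~\ref{lem:local}). It is then enough to keep a test set for budget $2c$ in every part. A second use of the same partition lemma reduces the dominators.

In a nowhere dense class $c$ may grow like $n^{\delta}$, so two bounds that are exponential in $c$ must be made polynomial. One elementary lemma does this for both (Lemma~\ref{lem:spider}).

\paragraph*{Relation with earlier work.}
The contribution of this paper is Lemma~\ref{lem:local} together with the part-by-part construction that it permits. Most other ingredients are known, and we prove them to make the whole argument visible.

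From~\cite{Drange} we take the two phases, the notion of a domination core, the idea of exchanging along walks of length $3r$, the statement of Lemma~\ref{lem:paths}, the gadget, and the iteration that ends Section~\ref{sec:nd}. Lemma~\ref{lem:approx} is due to Akhoondian Amiri et al.~\cite{Amiri}. Lemmas~\ref{lem:partition} and~\ref{lem:traces} follow the proof of linear neighborhood complexity by Reidl, S\'anchez Villaamil and Stavropoulos~\cite{RSS}; the separators are the \emph{guarding sets} of Joret and Rambaud~\cite{JR}.

Test sets go back to Dawar and Kreutzer~\cite{DK}. Lemma~\ref{lem:sunflower} is the sunflower rule for \textsc{Hitting Set}~\cite{Book}, applied to weak reachability sets; for a related use of these sets see~\cite{Nadara}. Test sets of polynomial size in nowhere dense classes were obtained by Kreutzer, Rabinovich and Siebertz~\cite{KRS} from uniform quasi-wideness. Our direct proof, in Lemma~\ref{lem:spider}, combines the standard search for a subdivided star in a shallow tree with a descent through large intersections. That descent, like the counting in Corollary~\ref{cor:profiles}, is familiar from biclique-free and semi-ladder-free set systems~\cite{PRS,FPST,Guillemot}.

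\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} states the two results that we cite and derives three short lemmas on orderings. Section~\ref{sec:be} proves Theorems~\ref{thm:be} and~\ref{thm:gadget}, and Section~\ref{sec:nd} proves Theorem~\ref{thm:nd}. Section~\ref{sec:conclusion} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and shallow minors}

Graphs are finite, simple and undirected. The \emph{ball} $N^r[v]$ consists of the vertices at distance at most $r$ from $v$, and $N^r[X]=\bigcup_{x\in X}N^r[x]$. An \emph{$(A,r)$-dominator} is a set that $r$-dominates every vertex of $A$. Paths and walks may have length zero, and a set \emph{meets} a walk if it contains one of its vertices, possibly an endpoint.

A graph $M$ is an \emph{$i$-shallow minor} of $G$ if its vertices can be represented by disjoint \emph{branch sets} in $G$, each inducing a connected graph of radius at most $i$, so that an edge of $G$ joins the branch sets of any two adjacent vertices. Let $\nabla_i(G)$ be the maximum of $|E(M)|/|V(M)|$ over these minors. A class $\Gc$ has \emph{bounded expansion} if each $\nabla_i$ is bounded on $\Gc$. It is \emph{nowhere dense} if for each $i$ some clique is not an $i$-shallow minor of any member of $\Gc$.

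\subsection{Weak colorings and sunflowers}

Fix a linear order on $V(G)$. Let $\WR_s[v]$ be the set of vertices $w$ for which there is a walk of length at most $s$ from $v$ to $w$ whose smallest vertex is $w$. These sets contain $v$, grow with $s$, and can be computed by breadth-first search. The definition gives at once:
\begin{equation}\label{eq:min}
\text{the smallest vertex of a $u$--$v$ walk of length at most $s$ lies in $\WR_s[u]\cap\WR_s[v]$.}
\end{equation}

\begin{theorem}[\cite{Zhu,NOdM,Dvorak}]\label{thm:order}
Fix a class $\Gc$ and an integer $s\geq 1$. For an $n$-vertex graph $G\in\Gc$ one can compute in polynomial time a linear order for which $\max_v|\WR_s[v]|$ is
\begin{enumerate}[(i)]
\item $\Oh(1)$, if $\Gc$ has bounded expansion;
\item $\Oh(n^\delta)$ for every fixed $\delta>0$, if $\Gc$ is nowhere dense.
\end{enumerate}
\end{theorem}

The existence of such orders is shown in~\cite{Zhu,NOdM}. The algorithm is from~\cite[Section~3]{Dvorak}: it finds an order whose value is bounded by a polynomial, depending only on $s$, in the optimum. The other result that we cite is the sunflower lemma.

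\begin{theorem}[\cite{ErdosRado}; see {\cite[Section~2.6]{Book}}]\label{thm:sunflower}
Let $p\geq 2$. Among more than $c!\,(p-1)^c$ distinct sets, each of size at most $c$, one can find in polynomial time $p$ sets whose pairwise intersections are all equal.
\end{theorem}

The usual formulation has sets of size exactly $c$; padding each set with private elements gives the one above.

\subsection{Domination, separators and short paths}

From here to the end of Section~\ref{sec:be}, we fix $r\geq 1$, a graph $G$, an order on $V(G)$ and an integer $c\geq 1$ such that
\[
|\WR_{6r}[v]|\leq c\qquad\text{for all }v\in V(G).
\]
Given the order, the constructions in the next three lemmas clearly take polynomial time.

\begin{lemma}\label{lem:approx}
For every $A\subseteq V(G)$, the set $X=\{\min N^r[a]\colon a\in A\}$ is an $(A,r)$-dominator of size at most $c\cdot\ds_r(G,A)$.
\end{lemma}
\begin{proof}
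Clearly $X$ $r$-dominates $A$. Let $D$ be a minimum $(A,r)$-dominator, let $a\in A$, and choose $d\in D\cap N^r[a]$. Shortest paths from $d$ to $a$ and from $a$ to $\min N^r[a]$ stay inside $N^r[a]$, so $\min N^r[a]\in\WR_{2r}[d]$. Hence $X\subseteq\bigcup_{d\in D}\WR_{2r}[d]$.
\end{proof}

\begin{lemma}[Partition lemma]\label{lem:partition}
For every $X\subseteq V(G)$, the set $N^{3r}[X]$ can be partitioned into at most $c|X|$ parts so that each part $P$ has a set $S_P\subseteq V(G)$ of size at most $c$ that meets every walk of length at most $3r$ from $P$ to $X$.
\end{lemma}
\begin{proof}
Let $X^+=\bigcup_{x\in X}\WR_{3r}[x]$, so $|X^+|\leq c|X|$. For $v\in N^{3r}[X]$ put $M(v)=\WR_{3r}[v]\cap X^+$. By~\eqref{eq:min}, $M(v)$ meets every walk of length at most $3r$ from $v$ to $X$; in particular it is nonempty. Group the vertices $v$ according to the \emph{largest} element $y$ of $M(v)$, and give the resulting part $P$ the set $S_P=\WR_{6r}[y]$.

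It remains to check that $M(v)\subseteq S_P$ for $v\in P$. Let $w\in M(v)$. The walks witnessing $y,w\in\WR_{3r}[v]$ combine into a walk of length at most $6r$ from $y$ to $w$. Its smallest vertex is $w$, because $w\leq y$. So $w\in\WR_{6r}[y]$.
\end{proof}

\begin{lemma}\label{lem:paths}
Every $Y\subseteq V(G)$ has a superset $W$ of size at most $(r+1)c|Y|$ such that any two vertices of $Y$ at distance at most $r$ in $G$ are at the same distance in $G[W]$.
\end{lemma}
\begin{proof}
For all $y\in Y$ and $w\in\WR_r[y]$, put a shortest $y$--$w$ path into $W$. Suppose that $y,y'\in Y$ are at distance at most $r$, and let $w$ be the smallest vertex of a shortest path between them. By~\eqref{eq:min}, $W$ contains shortest paths from both $y$ and $y'$ to $w$, and their lengths add up to $\dist(y,y')$.
\end{proof}

\section{A kernel for graphs of bounded expansion}\label{sec:be}

We work with an arbitrary set $A\subseteq V(G)$ of vertices to be dominated. This costs nothing and will be useful in Section~\ref{sec:nd}.

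\subsection{Reducing dominatees}

\begin{definition}
A set $Z\subseteq A$ is an \emph{$r$-domination core} for $A$ if every minimum $(Z,r)$-dominator $r$-dominates $A$. A set $T\subseteq A$ is a \emph{$(q,r)$-test set} for $A$ if every $(T,r)$-dominator of size at most $q$ $r$-dominates $A$.
\end{definition}

If $Z$ is a core for $A$, then $\ds_r(G,Z)=\ds_r(G,A)$. A test set for a test set for $A$ is a test set for $A$, so test sets can be built by deleting one vertex at a time.

\begin{lemma}\label{lem:sunflower}
For every $A\subseteq V(G)$ and $q\geq 1$, a $(q,r)$-test set for $A$ of size at most $c!\,((r+1)cq+1)^c$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For a vertex $a$ and a set $D$ of at most $q$ vertices, let
\begin{align*}
L(a)&=\{(w,\dist(a,w))\colon w\in\WR_r[a]\},\\
R(D)&=\{(w,i)\colon w\in\WR_r[d]\text{ and }0\leq i\leq r-\dist(d,w)\text{ for some }d\in D\}.
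\end{align*}
By~\eqref{eq:min} and the triangle inequality, $D$ $r$-dominates $a$ if and only if $R(D)$ intersects $L(a)$. The sets $L(a)$ have size at most $c$. They are distinct, since only $L(a)$ contains $(a,0)$. Also $|R(D)|\leq(r+1)cq$.

If $|A|$ exceeds the stated bound, Theorem~\ref{thm:sunflower} finds $(r+1)cq+2$ sets $L(a)$, $a\in A$, with a common pairwise intersection $K$. Let $L(z)$ be one of them. If $R(D)$ intersects all the others, then it intersects $K\subseteq L(z)$, as they are disjoint outside $K$ and there are more than $|R(D)|$ of them. So $A\setminus\{z\}$ is a test set for $A$. Delete $z$ and repeat.
\end{proof}

The next lemma is the key step. It holds in every graph.

\begin{lemma}[Localization lemma]\label{lem:local}
Let $X,Z,P,S\subseteq V(G)$. Suppose that $X$ $r$-dominates $Z$ and that $S$ meets every walk of length at most $3r$ from $P$ to $X$. Then every minimum $(Z,r)$-dominator $D$ has a subset of size at most $2|S|$ that $r$-dominates $P\cap N^r[D]$.
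\end{lemma}
\begin{proof}
We may assume that $D\neq\emptyset$. Let $D_1$ consist of the vertices of $D$ that are joined to $P$ by a path of length at most $r$ disjoint from $S$. Suppose that $z\in Z$ is $r$-dominated by $d\in D_1$. Walk from $P$ to $d$ along such a path, then to $z$, and then to $X$, using at most $r$ edges each time. The walk meets $S$, and not in its first segment. All vertices of the other two segments are within distance $r$ of $z$, so $S$ $r$-dominates $z$. Thus $(D\setminus D_1)\cup S$ is a $(Z,r)$-dominator, and the minimality of $D$ gives $|D_1|\leq|S|$.

Form $D_2$ by choosing, for each $s\in S$, a vertex of $D$ closest to $s$. Suppose that $v\in P$ is $r$-dominated by $d\in D\setminus D_1$. Then a shortest $v$--$d$ path contains some $s\in S$, and the vertex chosen for $s$ is within distance $\dist(v,s)+\dist(s,d)\leq r$ of $v$. So $D_1\cup D_2$ is the required subset.
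\end{proof}

Let $\mu$ be any number such that a $(2c,r)$-test set of size at most $\mu$ can be computed in polynomial time for every subset of $V(G)$. By Lemma~\ref{lem:sunflower} we may take $\mu=c!\,(2(r+1)c^2+1)^c$.

\begin{theorem}\label{thm:core}
For every $A\subseteq V(G)$, an $r$-domination core for $A$ of size at most $c^2\mu\cdot\ds_r(G,A)$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Take the $(A,r)$-dominator $X$ of Lemma~\ref{lem:approx} and apply Lemma~\ref{lem:partition} to it. This gives at most $c^2\cdot\ds_r(G,A)$ parts, and they cover $A$. For each part $P$ compute a $(2c,r)$-test set $T_P$ for $A\cap P$ of size at most $\mu$. Let $Z=\bigcup_P T_P$.

Let $D$ be a minimum $(Z,r)$-dominator and let $P$ be a part. By Lemma~\ref{lem:local} with $S=S_P$, at most $2c$ vertices of $D$ suffice to $r$-dominate $T_P$. Since $T_P$ is a test set, these vertices $r$-dominate $A\cap P$. This holds for every part, so $D$ $r$-dominates $A$.
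\end{proof}

\subsection{Reducing dominators}

The \emph{profile} of a vertex $v$ on a set $S$ is the tuple $(N^\rho[v]\cap S)_{0\leq\rho\leq r}$. Let $\pi\geq 1$ be any upper bound on the number of profiles on a set of at most $c$ vertices. The sets in a profile are nested, so we may take $\pi=(r+2)^c$.

\begin{lemma}\label{lem:traces}
For every $Z\subseteq V(G)$ there are at most $c\pi|Z|$ distinct nonempty sets of the form $N^r[v]\cap Z$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:partition} to $Z$. If $N^r[v]\cap Z\neq\emptyset$, then $v$ lies in some part $P$. A vertex $z\in Z$ belongs to $N^r[v]$ if and only if $\dist(s,z)\leq r-\rho$ for some $\rho\in\{0,\ldots,r\}$ and $s\in N^\rho[v]\cap S_P$. So $N^r[v]\cap Z$ is determined by $P$ and the profile of $v$ on $S_P$.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every $A\subseteq V(G)$, one can compute in polynomial time sets $Z\subseteq W\subseteq V(G)$ such that
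\[
|W|\leq 2(r+1)c^4\mu\pi\cdot\ds_r(G,A)\qquad\text{and}\qquad\ds_r(G[W],Z)=\ds_r(G,A).
\]
If $r=1$ and $A=V(G)$, then also $\ds(G[W])=\ds(G)$.
\end{proposition}
\begin{proof}
Let $Z$ be the core given by Theorem~\ref{thm:core}. Obtain $Y$ from $Z$ by adding one representative $v$ for each nonempty set $N^r[v]\cap Z$, and obtain $W$ from $Y$ by Lemma~\ref{lem:paths}. Lemma~\ref{lem:traces} gives $|Y|\leq 2c\pi|Z|$, and the bound on $|W|$ follows.

Take a minimum $(Z,r)$-dominator in $G$ and replace each of its vertices by its representative. The result is a minimum $(Z,r)$-dominator $D\subseteq Y$. By Lemma~\ref{lem:paths}, $D$ also $r$-dominates $Z$ in $G[W]$. Conversely, every $(Z,r)$-dominator in $G[W]$ is one in $G$. Hence $\ds_r(G[W],Z)=\ds_r(G,Z)=\ds_r(G,A)$.

Now let $r=1$ and $A=V(G)$. As $Z$ is a core, $D$ dominates $G$. Since $D\subseteq W$, it also dominates $G[W]$. Thus $\ds(G[W])\leq|D|=\ds(G)=\ds_1(G[W],Z)\leq\ds(G[W])$.
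\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:be}]
Theorem~\ref{thm:order} with $s=6r$ provides an order for which $c$ is a constant, and then $\mu$ and $\pi$ are constants too. Proposition~\ref{prop:kernel} with $A=V(G)$ yields $|W|\leq C\cdot\ds_r(G)$ for a constant $C$. If $|W|>Ck$, report that $\ds_r(G)>k$. Otherwise output $Z$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
We use the gadget of~\cite{Drange}. Let $H=G[W]$. Build $G'$ from $H$ by adding vertices $v,v'$ and, for each $w\in(W\setminus Z)\cup\{v'\}$, a path $Q_w$ of length $r$ from $v$ to $w$ with new internal vertices. Then $G'$ has $\Oh(k)$ vertices.

The vertex $v$ $r$-dominates everything outside $Z$, so $\ds_r(G')\leq\ds_r(H,Z)+1$. Conversely, let $D$ $r$-dominate $G'$. It meets $N^r[v']=V(Q_{v'})$. Delete the vertices of $Q_{v'}$ from $D$, and replace each internal vertex of any other $Q_w$ by $w$. A path of length at most $r$ that ends in $Z$ avoids $v$, so it either lies in $H$, or starts inside some $Q_w$ and continues from $w$ within $H$. The new set is therefore a $(Z,r)$-dominator in $H$ of size at most $|D|-1$. Hence $\ds_r(G')=\ds_r(H,Z)+1=\ds_r(G)+1$.

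The graph $G'-v$ arises from $H$ by repeatedly adding a vertex of degree at most one. Such a step does not increase $\max(\nabla_i,1)$: in a minor model the new vertex can be discarded, unless it is a branch set by itself, in which case it contributes one vertex and at most one edge. Adding $v$ increases $\nabla_i$ by at most one, since deleting the branch set containing $v$ from a minor $M$ removes fewer than $|V(M)|$ edges. So $\nabla_i(G')\leq\max(\nabla_i(G),1)+1$.
\end{proof}

\section{A kernel for nowhere dense graphs}\label{sec:nd}

Proposition~\ref{prop:kernel} holds for every ordered graph and all valid choices of $\mu$ and $\pi$. To use it when $c$ is not constant, we need these two numbers to be polynomial in $c$.

\subsection{Polynomial test sets}

Fix integers $r,t\geq 1$ and put $e=(r+1)^{rt}$. In this subsection, $G$ is a graph that does not have $K_t$ as an $r$-shallow minor.

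\begin{lemma}\label{lem:spider}
For all $A\subseteq V(G)$, $q\geq 1$ and $\rho\in\{0,\ldots,r\}$, a $(q,\rho)$-test set for $A$ of size at most $(q+rt^3)^e$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For $0\leq i\leq rt$ let $m_i=(q+rt^3)^{(r+1)^{rt-i}}$. Since $m_i\geq q+1$, we have $m_{i-1}=m_i^{r+1}\geq qm_i^r+2$ for $i\geq 1$. It suffices to find, whenever $|A|\geq m_0$, a vertex $z\in A$ such that $A\setminus\{z\}$ is a test set for $A$.

We try to construct sets $A=A_0\supseteq A_1\supseteq\dots\supseteq A_{rt}$ with $|A_i|\geq m_i$. In step $i$, look for a ball $B=N^\rho[b]$ such that
\[
A_{i-1}\not\subseteq B\qquad\text{and}\qquad|A_{i-1}\cap B|\geq(|A_{i-1}|-1)/q.
\]
If there is none, any $z\in A_{i-1}$ will do. Indeed, if at most $q$ balls of radius $\rho$ cover $A\setminus\{z\}$, then one of them contains at least $(|A_{i-1}|-1)/q$ vertices of $A_{i-1}$. That ball must contain all of $A_{i-1}$, including $z$.

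Otherwise $|A_{i-1}\cap B|>m_i^r$. In a breadth-first search tree rooted at $b$, keep only the paths from $b$ to $A_{i-1}\cap B$. The remaining tree has depth at most $r$ and more than $m_i^r\geq\sum_{j=0}^r(m_i-1)^j$ vertices, so some vertex $w_i$ has at least $m_i$ children. Form $A_i$ by picking one vertex of $A_{i-1}$ from the subtree of each child. The tree paths from $w_i$ to $A_i$ pairwise share only $w_i$; we call them the \emph{legs} of a \emph{spider} with \emph{center} $w_i$. Their lengths lie between $1$ and $p_i=\rho-\dist(b,w_i)\leq r$, and
\[
A_i\subseteq N^{p_i}[w_i]\subseteq B.
\]

We show that the $rt$ steps cannot all succeed. Suppose that they do. The ball $N^{p_i}[w_i]$ does not contain $A_{i-1}$, whereas $N^{p_j}[w_j]$ does for every $j<i$. So the $rt$ pairs $(w_i,p_i)$ are distinct. As $1\leq p_i\leq r$, we can select $t$ spiders with distinct centers.

Each $a\in A_{rt}$ is the end of one leg of each selected spider. Remove from each of these $t$ legs its center, and let $U_a$ be the set of vertices on the remaining paths. Then $|U_a|\leq rt$, every vertex of $U_a$ is within distance $r-1$ of $a$ in $G[U_a]$, and each selected center has a neighbor in $U_a$. A vertex of $G$ lies in $U_a$ for at most $t$ values of $a$, one for each spider. Hence at most $t^2$ of the sets $U_a$ contain a selected center, and each $U_a$ intersects at most $rt^2$ of the sets, itself included. Since
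\[
|A_{rt}|>rt^3\geq t^2+(t-1)rt^2,
\]
we can greedily choose $t$ pairwise disjoint sets $U_a$ that avoid the selected centers. Adding a different center to each gives $t$ disjoint, pairwise adjacent branch sets of radius at most $r$. This is an $r$-shallow $K_t$ minor, a contradiction.
\end{proof}

\begin{corollary}\label{cor:profiles}
Let $h=(1+rt^3)^e$. There are at most $(|S|+1)^{(r+1)h}$ profiles on any set $S\subseteq V(G)$.
\end{corollary}
\begin{proof}
Fix $\rho\leq r$, and consider a set $F=N^\rho[v]\cap S$. By Lemma~\ref{lem:spider} it has a $(1,\rho)$-test set $T$ of size at most $h$. Every ball of radius $\rho$ that contains $T$ contains $F$, and $N^\rho[v]$ is such a ball. So $F$ consists exactly of the vertices of $S$ lying in all these balls, and is determined by $T$. This leaves at most $(|S|+1)^h$ possibilities for each of the $r+1$ entries of a profile.
\end{proof}

\subsection{Completing the kernel}

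\begin{proof}[Proof of Theorem~\ref{thm:nd}]
We may assume that $\Gc$ is closed under induced subgraphs, as taking this closure creates no new shallow minors. Choose $t$ so that no member of $\Gc$ has $K_t$ as an $r$-shallow minor. By Lemma~\ref{lem:spider} and Corollary~\ref{cor:profiles}, Proposition~\ref{prop:kernel} applies with
\[
\mu=(2c+rt^3)^e\qquad\text{and}\qquad\pi=(c+1)^{(r+1)h}.
\]
Its size bound becomes $\Oh(c^\alpha)\cdot\ds_r(G,A)$, where $\alpha$ depends only on $r$ and $t$. Put $\eta=\eps/(1+\eps)$ and use the order of Theorem~\ref{thm:order} with $s=6r$ and $\delta=\eta/\alpha$. For every $H\in\Gc$ and $A\subseteq V(H)$, the proposition then returns sets $Z\subseteq W$ with
\[
|W|\leq C\cdot|V(H)|^\eta\cdot\ds_r(H,A),
\]
where $C$ is a constant.

Start with $(H,A)=(G,V(G))$ and apply this reduction. As long as $W\neq V(H)$, replace $(H,A)$ by $(H[W],Z)$, or by $(H[W],W)$ if $r=1$, and apply it again. Throughout, $H$ is an induced subgraph of $G$ and $\ds_r(H,A)=\ds_r(G)$. Every repetition removes a vertex, so the process takes polynomial time.

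In the last round $W=V(H)$, so $|W|\leq C\cdot|W|^\eta\cdot\ds_r(G)$. As $1/(1-\eta)=1+\eps$, this gives $|W|\leq(C\cdot\ds_r(G))^{1+\eps}$. If $|W|>(Ck)^{1+\eps}$, report that $\ds_r(G)>k$. Otherwise output the sets $Z$ and $W$ of the last round. By Proposition~\ref{prop:kernel}, they satisfy the required equalities.
\end{proof}

\section{Conclusions and further research}\label{sec:conclusion}

Both kernels come from one construction: partition the graph around an approximate solution, keep a test set in each part, and add representative dominators and short paths. The parameter $k$ enters only in the final comparison, and the optimum is preserved exactly.

The constant in Theorem~\ref{thm:be} is explicit. For an order with $|\WR_{6r}[v]|\leq c$ for all $v$, the set $W$ has at most $2^{\Oh(c\log(r+c))}\cdot\ds_r(G)$ vertices, with an absolute constant in the exponent. We have not optimized the radius $6r$. In particular, we do not recover the remark of~\cite{Drange} that for $r=1$ a bound on $\nabla_2$ alone suffices.

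Lemma~\ref{lem:local} is the only step that exchanges vertices of an optimum solution. It would be interesting to know which of the domination variants treated in~\cite{ER} satisfy a similar lemma, and can therefore be kernelized in the same way.

\end{document}
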